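# Two bins and a price: short proofs of the combinatorial prophet inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinstein and Singla proved that every non-negative, possibly non-monotone, submodular objective over a matroid admits an efficient constant-competitive prophet inequality. We give a short proof from first principles. The algorithm compares marginal values with a price, sorts the items that pass into two bins, and keeps one bin chosen by a single coin toss. We also give a one-page proof of their subadditive prophet inequality, with an improved ratio. No result from the prophet-inequality or submodular-optimization literature is used as a black box.

## 1. Introduction

### The model

We use the model of Rubinstein and Singla [RS17]. There are disjoint finite sets of items $U_1,\dots,U_n$, with union $U$ and $m=|U|$. On day $i$ an item $X_i\in U_i$ arrives, independently of the other days. The probabilities $p_e=\Pr[X_i=e]$, for $e\in U_i$, are known, and we may assume they are positive. Each arriving item must be accepted or rejected at once.

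A downward-closed family $\mathcal F\subseteq 2^{[n]}$ and an objective $f:2^U\to\mathbb R_{\ge0}$ are given. A set of items is *feasible* if its items come from distinct days and those days form a member of $\mathcal F$. With $X=\{X_1,\dots,X_n\}$, the prophet earns
$$\mathrm{OPT}=\mathbb E\,\max\{f(S): S\subseteq X\text{ feasible}\}.$$
An algorithm is *$c$-competitive* if it always accepts a feasible set and its expected value is at least $\mathrm{OPT}/c$.

### Results

The main theorem of [RS17] (Theorem 1.1 there) gives an efficient randomized $O(1)$-competitive algorithm for submodular objectives over a matroid. We prove it in the following form.

**Theorem 1.** *Let $\mathcal F$ be a matroid, and let $f$ be non-negative and submodular, not necessarily monotone. There is a $96$-competitive algorithm that uses one random bit and runs in polynomial time, given value and independence oracles. Without the bound on running time, there is a $12$-competitive algorithm.*

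Their second prophet inequality (Theorem 1.2 there) gives ratio $O(\log n\log^2 r)$ for monotone subadditive objectives, where $r$ is the largest size of a feasible set. We prove a stronger bound.

**Theorem 2.** *Let $\mathcal F$ be any downward-closed family, and let $f$ be monotone and subadditive. There is a deterministic algorithm with competitive ratio $O\big(\log n\cdot\log (2r)/\log\log n\big)$.*

As in [RS17], no efficiency is claimed in Theorem 2. We do not treat their secretary result.

### Previous proofs

The proofs of the submodular theorem known to me all round a fractional solution using the online contention resolution schemes of Feldman, Svensson and Zenklusen [FSZ16]. They need both the construction of a scheme for matroids and its analysis for submodular objectives. Each also needs further tools.

| Proof | Tools in addition to contention resolution | Ratio |
|---|---|---|
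| Rubinstein–Singla [RS17] | a non-monotone correlation gap, sampling lemmas, a coupling with a product distribution | in the thousands |
| Chekuri–Livanos [CL21] | measured continuous greedy, a reduction to small probabilities | 29.54 |
| Qiu–Singla [QS22] | optimization of the multilinear extension, a dominance theorem for negatively dependent distributions | 20.07 |

The last two algorithms run in polynomial time, so their constants are better than our $96$. They also handle other constraints, and arrival orders chosen by an adversary who sees all the randomness. Our setting is that of [RS17], where the order is arbitrary but fixed.

For subadditive objectives, the best earlier bound I know is that of [RS17]. Its proof approximates $f$ by an XOS function, buckets the coefficients, and adapts Rubinstein's dynamic-target algorithm [Rub16], using a concentration inequality of Ledoux. For *additive* objectives, Zhang [Zha26] recently showed that the optimal ratio is $\Theta(\log^2n/\log\log n)$. By his lower bound, Theorem 2 is optimal as a function of $n$.

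### What is new, and what is borrowed

Our proof of Theorem 1 uses no contention resolution, correlation gap, multilinear extension, correlation inequality or sampling estimate. It rests on two lemmas, each proved in a few lines. The same two lemmas analyze both the online algorithm and its exact, deterministic preprocessing.

The new step is to combine the following known ideas.

- The prices and the revenue–surplus accounting are those of Kleinberg and Weinberg [KW12].
- Pricing by additive weights that support a reference solution comes from [FGL15, DFKL17]. Using only the marginal probabilities of that solution comes from [LS18].
- The inequality for two disjoint sets is used in [GRST10]. Growing two such sets together is the offline "twin" or "simultaneous" greedy method [HCCW20, FHK23].
- The preprocessing is a fractional form of that method, analyzed in the spirit of [FNW78].

For Theorem 2, we keep Rubinstein's rule of accepting an item unless it lowers a potential by a polynomial factor, and his treatment of very large values. Like Zhang, we use an exponential moment with base about $\log n$. Our potential is a weighted count of feasible extensions, which satisfies an exact linear recurrence. Sweeping a uniform price, as in [Dob07, BBM08], then replaces the two separate $\log r$ losses of [RS17] by one.

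## 2. Two lemmas

In Sections 2–4, $f$ is non-negative and submodular, and $\mathcal F$ is a matroid. The feasible sets are then the independent sets of a matroid on $U$, obtained by replacing each day with parallel copies. Rank and span refer to this matroid.

Write $f(e\mid S)=f(S\cup\{e\})-f(S)$. For weights $w$, write $w(S)=\sum_{e\in S}w(e)$.

### Two bins

A *split set* $A$ is a set of items partitioned into two bins $A^1$ and $A^2$. Define
$$v(A)=f(A^1)+f(A^2),\qquad \delta(e\mid A)=\max\{0,\ f(e\mid A^1),\ f(e\mid A^2)\}.$$
To *insert* an item $e\notin A$ with $\delta(e\mid A)>0$ is to put it in a bin attaining this maximum, with ties going to bin 1. This raises $v(A)$ by $\delta(e\mid A)$. By submodularity, an insertion never increases $\delta(e'\mid A)$ for any item $e'$.

**Lemma 3.** *For every split set $A$ and every $S\subseteq U$,*
$$f(S)\le v(A)+2\sum_{e\in S}\delta(e\mid A).$$

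*Proof.* The sets $S\cup A^1$ and $S\cup A^2$ have intersection $S$. Submodularity and non-negativity therefore give $f(S)\le f(S\cup A^1)+f(S\cup A^2)$. By submodularity again, $f(S\cup A^j)\le f(A^j)+\sum_{e\in S}\delta(e\mid A)$ for $j=1,2$. ∎

### A price

Let $O$ be a feasible set with weights $w\ge0$, and put $O_{\ge t}=\{o\in O:w(o)\ge t\}$. For a feasible set $A$, define
$$\pi_O(e\mid A)=\int_0^\infty \mathbf 1\big[e\in\operatorname{span}(A\cup O_{\ge t})\big]\,dt .$$
This price is non-decreasing in $A$. It is infinite exactly when $e\in\operatorname{span}(A)$.

Let $B_O(A)\subseteq O\setminus A$ be the greedy extension of $A$: scan $O$ by decreasing weight, and keep each item that is not spanned by $A$ and the items already kept. In particular, $B_O(\emptyset)=O$.

**Lemma 4.** *Let $A=\{a_1,\dots,a_k\}$ be feasible, listed in any order, and let $B=B_O(A)$.*

*(a) $\displaystyle\sum_{j=1}^k\pi_O(a_j\mid\{a_1,\dots,a_{j-1}\})=w(O)-w(B)$.*

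*(b) If $S$ is disjoint from $A$ and $A\cup S$ is feasible, then $\displaystyle\sum_{e\in S}\pi_O(e\mid A)\le w(B)$.*

*Proof.* (a) Fix $t>0$ and add $a_1,\dots,a_k$ to $O_{\ge t}$ one at a time. By construction, $A\cup(B\cap O_{\ge t})$ is a basis of $A\cup O_{\ge t}$. So the rank rises from $|O_{\ge t}|$ to $k+|B\cap O_{\ge t}|$. Hence exactly $|O_{\ge t}|-|B\cap O_{\ge t}|$ of the $a_j$ are already spanned when added. Integrate over $t$.

(b) Apply (a) to the list consisting of $A$ followed by $S$, and subtract (a) for $A$. The terms belonging to $S$ sum to $w(B)-w(B_O(A\cup S))\le w(B)$. The term of each $e\in S$ is at least $\pi_O(e\mid A)$. ∎

## 3. The online algorithm

A *plan* is a random ordered feasible set $O=(o_1,\dots,o_k)$ such that

- $\Pr[e\in O]\le p_e$ for every item $e$, and
- the weights $w(o_j):=f(o_j\mid\{o_1,\dots,o_{j-1}\})$ are non-negative.

Telescoping and submodularity give
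$$w(O)=f(O)-f(\emptyset),\qquad w(S)\le f(S)\quad\text{for all }S\subseteq O. \tag{1}$$

Fix a plan. Only its distribution is used, and $\mathbb E_O$ denotes averaging over that distribution with everything else held fixed. Set
$$\tau(e\mid A)=\tfrac14\,\mathbb E_O\,\pi_O(e\mid A).$$

> **Algorithm.** Choose $J\in\{1,2\}$ uniformly at random, and start with the empty split set $A$. On day $i$, insert $X_i$ into $A$ if $\delta(X_i\mid A)>\tau(X_i\mid A)$. Accept $X_i$ exactly when it is inserted into bin $J$.

**Proposition 5.** *The algorithm accepts a feasible set of expected value at least $\frac1{12}\mathbb E_O f(O)$.*

*Proof.* Let $A_i$ be the split set after day $i$, and let $A=A_n$. Spanned items have infinite price, so $A$ is feasible. The bins do not depend on $J$, so the algorithm earns $\frac12\mathbb E\,v(A)$.

Define the *surplus*
$$u(e\mid A)=\max\{0,\ \delta(e\mid A)-\tau(e\mid A)\}.$$
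Insertions never increase it. Put $W=\mathbb E_O\,w(O)$ and $R=\mathbb E_O\,w(B_O(A))$, noting that $R$ depends on $A$.

Each insertion raises $v$ by the item's price plus its surplus. Items that are not inserted have surplus zero. By Lemma 4(a), the prices of the inserted items add up to $(W-R)/4$. Thus
$$v(A)=2f(\emptyset)+\frac{W-R}{4}+\sum_i u(X_i\mid A_{i-1}). \tag{2}$$

Since $X_i$ is independent of $A_{i-1}$,
$$\mathbb E\sum_i u(X_i\mid A_{i-1})=\mathbb E\sum_i\sum_{e\in U_i}p_e\,u(e\mid A_{i-1})\ \ge\ \mathbb E\sum_{e\in U}p_e\,u(e\mid A). \tag{3}$$

Now fix $A$, and let $S$ be any possible value of $B_O(A)$. Lemma 3 and (1) give $\sum_{e\in S}\delta(e\mid A)\ge (w(S)-v(A))/2$. Lemma 4(b), averaged over the plan with $S$ held fixed, gives $\sum_{e\in S}\tau(e\mid A)\le R/4$. Since $u\ge0$ and $\Pr_O[e\in B_O(A)]\le p_e$,
$$\sum_{e\in U}p_e\,u(e\mid A)\ \ge\ \mathbb E_O\sum_{e\in B_O(A)}\big(\delta(e\mid A)-\tau(e\mid A)\big)\ \ge\ \frac{R-v(A)}2-\frac R4. \tag{4}$$

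When we combine (2), (3) and (4), the terms in $R$ cancel:
$$\tfrac32\,\mathbb E\,v(A)\ \ge\ 2f(\emptyset)+\tfrac14W\ \ge\ \tfrac14\,\mathbb E_O f(O).$$
Dividing by 3 finishes the proof. ∎

The prophet's optimal set $O$, listed in any order, is a plan. It contains $e$ only if $e$ arrives, and $w(o)\ge f(o\mid O\setminus\{o\})\ge0$ by submodularity and optimality. This proves the ratio $12$ in Theorem 1. Only efficiency remains.

## 4. Computing a plan

**Proposition 6.** *A plan with at most $2(m+1)$ outcomes and $\mathbb E_O f(O)\ge\mathrm{OPT}/8$ can be computed deterministically in polynomial time.*

*Proof.* We run the two-bin greedy rule on a probability distribution. Maintain a list of *scenarios*. Each is a feasible split set $C$ with its own weights $w$ and a mass $\mu_C>0$. Start with one empty scenario of mass $1$, and give each item $e$ a *stock* of $2p_e$.

A move $(C,e)$ is *available* if $e$ has positive stock, $e\notin\operatorname{span}(C)$, and the *gain* $\delta(e\mid C)$ is positive. While some move is available, make one of largest gain, as follows.

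1. If the stock of $e$ is less than $\mu_C$, lower $\mu_C$ to that stock, and give the remaining mass to a new copy of $C$.
2. Insert $e$ into $C$ with weight equal to the gain, and subtract $\mu_C$ from the stock of $e$.

A move that creates a copy exhausts an item. So there are at most $m+1$ scenarios and at most $(m+1)n$ moves.

The gains of successive moves are non-increasing. Indeed, stocks and marginal values only fall, spans only grow, and a new copy has the same contents as its parent.

At the end, let $G=\sum_C\mu_C\,w(C)$. This equals the sum of mass times gain over all moves. Let $q_e$ be the gain of the move that exhausted $e$, or $0$ if stock remains. An exhausted item was inserted with total mass $2p_e$, always at gain at least $q_e$. Hence
$$2\sum_e p_eq_e\le G. \tag{5}$$

We claim that every final scenario $C$ and every item $e$ satisfy
$$\delta(e\mid C)\le q_e+\pi_C(e\mid\emptyset). \tag{6}$$
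Suppose $t=\delta(e\mid C)>0$. Consider the first moment when no move of gain at least $t$ is available. Let $C'$ be the scenario at that moment from which $C$ descends. Then $\delta(e\mid C')\ge t$, so the move $(C',e)$ is unavailable. There are two possible reasons.

- The item $e$ is exhausted. Then $q_e\ge t$.
- We have $e\in\operatorname{span}(C')$. Since $C'\subseteq C_{\ge t}$, this gives $\pi_C(e\mid\emptyset)\ge t$.

This proves (6).

We have $v(C)=2f(\emptyset)+w(C)$. So Lemma 3, inequality (6), and Lemma 4(b) with $A=\emptyset$ show that every feasible $S$ satisfies
$$f(S)\le 2f(\emptyset)+3w(C)+2\sum_{e\in S}q_e .$$
Average over $C$ according to mass, and over the prophet's optimal set $S$. Using $\Pr[e\in S]\le p_e$ and (5), we get
$$\mathrm{OPT}\le 2f(\emptyset)+4G.$$

Finally, draw $C$ according to mass, and let $O$ be a uniformly random bin of $C$, listed in order of insertion. Its weights are positive gains, and $\Pr[e\in O]\le\frac12\cdot2p_e$. So $O$ is a plan, and
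$$\mathbb E_O f(O)=f(\emptyset)+G/2\ge\mathrm{OPT}/8. \qquad ∎$$

**Proof of Theorem 1.** Propositions 5 and 6 give the ratio $12\cdot8=96$. Each price $\tau(e\mid A)$ is a weighted sum of at most $2(m+1)$ numbers $\pi_O(e\mid A)$. Each of these is computed exactly by at most $n+1$ span tests, since $O_{\ge t}$ takes at most $n+1$ values. So the algorithm runs in polynomial time, and its only random choice is $J$. ∎

## 5. Subadditive objectives

This section does not depend on Sections 2–4. We first show how to accept many items under any downward-closed constraint. Put
$$\lambda=2+\ln n,\qquad \theta=\frac1{16n\lambda},\qquad c_n=\frac{\lambda+\ln(1/\theta)}{\ln(1+\lambda)}=O\!\left(\frac{\log n}{\log\log n}\right).$$

**Lemma 7.** *Let $\mathcal G\subseteq2^U$ be nonempty and downward closed, and let $K=\max\{|S|:S\subseteq X,\ S\in\mathcal G\}$. Some deterministic online algorithm accepts a set $A\in\mathcal G$ with*
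$$\mathbb E K\le c_n\,\mathbb E|A|+\tfrac1{16}.$$

*Proof.* For a fixed set $A$ of items from days $1,\dots,i$, define
$$Z_i(A)=\mathbb E\sum_{T\subseteq\{X_{i+1},\dots,X_n\}}\lambda^{|T|}\,\mathbf 1[A\cup T\in\mathcal G].$$
This is non-increasing in $A$. It is at least $1$ if $A\in\mathcal G$, and is $0$ otherwise.

Let $A_i$ be the set accepted by the end of day $i$, with $A_0=\emptyset$. Accept $X_i$ exactly when
$$\rho_i:=\frac{Z_i(A_{i-1}\cup\{X_i\})}{Z_i(A_{i-1})}\ \ge\ \theta .$$
This keeps $A_i\in\mathcal G$. Let $I_i$ be the indicator of acceptance. Since $\rho_i\le1$, we have $\rho_i\le\theta+I_i$.

Write $\mathbb E_i$ for expectation conditioned on $X_1,\dots,X_{i-1}$. Splitting the sum that defines $Z_{i-1}$ according to whether $X_i\in T$ gives
$$Z_{i-1}(A_{i-1})=Z_i(A_{i-1})\,(1+\lambda\,\mathbb E_i\rho_i).$$
This identity and the acceptance rule give, respectively,
$$\ln\frac{Z_{i-1}(A_{i-1})}{Z_i(A_{i-1})}\le\lambda\theta+\lambda\,\mathbb E_iI_i,
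\qquad
\ln\frac{Z_i(A_{i-1})}{Z_i(A_i)}\le I_i\ln\frac1\theta .$$
Sum both over $i$ and take expectations. Since $Z_n(A_n)=1$,
$$\ln Z_0(\emptyset)\le\tfrac1{16}+\big(\lambda+\ln(1/\theta)\big)\,\mathbb E|A_n| .$$

On the other hand, all subsets of a set attaining $K$ are counted in $Z_0(\emptyset)$. By Jensen's inequality,
$$Z_0(\emptyset)\ge\mathbb E(1+\lambda)^K\ge(1+\lambda)^{\mathbb EK}.$$
Take logarithms and divide by $\ln(1+\lambda)>1$. ∎

**Proof of Theorem 2.** Ignore the days that belong to no member of $\mathcal F$, so that every single item is feasible. We may assume $r\ge1$ and $\mathrm{OPT}>0$. We may also reset $f(\emptyset)$ to $0$, since this preserves monotonicity, subadditivity and $\mathrm{OPT}$. Let $\mathrm{ALG}$ be the expected value of the best deterministic online algorithm.

For $t\ge0$, define the random variable
$$h(t)=\max\{f(S)-t|S|:S\subseteq X\text{ feasible}\},$$
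so that $\mathbb E\,h(0)=\mathrm{OPT}$. Let $t_j=2^j\,\mathrm{OPT}/(4r)$ and $L=\lceil\log_2(8r)\rceil$. Then $2\,\mathrm{OPT}\le t_L<4\,\mathrm{OPT}$. We bound the decrease of $h$ over three ranges of $t$.

*Small prices.* Feasible sets have at most $r$ items, so $h(0)-h(t_0)\le rt_0=\mathrm{OPT}/4$.

*Intermediate prices.* For $t>0$, let $\mathcal G_t$ consist of the feasible sets $S$ such that $f(T)\ge t|T|$ for all $T\subseteq S$. This family is nonempty and downward closed. It contains every maximizer $S$ of $h(t)$, because subadditivity and optimality give
$$f(T)\ge f(S)-f(S\setminus T)\ge t|T|\qquad\text{for all }T\subseteq S.$$
Using this $S$ as a candidate for $h(2t)$ shows that $h(t)-h(2t)\le t|S|$. Now apply Lemma 7 to $\mathcal G_t$. We have $|S|\le K$, and the accepted set satisfies $f(A)\ge t|A|$. Therefore
$$\mathbb E\,[h(t)-h(2t)]\le c_n\,\mathrm{ALG}+t/16 .$$

*Large prices.* Call an item $e$ *large* if $f(\{e\})\ge t_L$. By subadditivity, $h(t_L)$ is at most the sum of $f(\{X_i\})$ over the large arrivals. By Markov's inequality, a large item arrives with probability at most $\Pr[h(0)\ge t_L]\le\frac12$.

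Consider the rule that accepts only the first large item. It reaches day $i$ without having accepted anything with probability at least $\frac12$, and this event is independent of $X_i$. Hence $\mathbb E\,h(t_L)\le2\,\mathrm{ALG}$.

Add these bounds, using the intermediate one at $t_0,\dots,t_{L-1}$. Since $\sum_{j<L}t_j<4\,\mathrm{OPT}$,
$$\mathrm{OPT}\le\tfrac14\mathrm{OPT}+Lc_n\,\mathrm{ALG}+\tfrac14\mathrm{OPT}+2\,\mathrm{ALG}.$$
Thus $\mathrm{OPT}\le(2Lc_n+4)\,\mathrm{ALG}$, which is the claimed ratio. ∎
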